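\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cB}{\mathcal B}
\newcommand{\bt}{\mathbf t}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\var}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\grt}{\mathfrak{grt}_1}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\sloppy

\title{Singular propagators, open-closed morphisms and the Grothendieck--Teichm\"uller group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Merkulov's quantization theorem for the operads of homotopy morphisms of $L_\infty$-algebras and of open-closed homotopy algebras to singular propagators. We prove his conjecture that the propagator $\frac1i d\log\frac{z_1-z_2}{1+|z_1-z_2|}$ gives an exotic automorphism of the Schouten algebra, and we determine all the elements of $GRT_1$ which come from logarithmic propagators: they form a two-parameter family.

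We then show that a slightly stronger singularity, with analytically regularized weights, gives every element of $GRT_1$ from a single propagator. In the same sense every stable formality map is given, up to homotopy, by Kontsevich's formula.
\end{abstract}
\maketitle

{\small\tableofcontents}

\section{\bf Introduction}

{\bf 1.1. Singular propagators}. Merkulov \cite{Me} identified the operads $\mathcal Mor(L_\infty)$ and $\mathcal Mor(\mathcal{OC}_\infty)$ of homotopy morphisms with the face complexes of compactifications of the configuration spaces
$$
\fC_n(\C)=\mathit{Conf}_n(\C)/\C,\qquad \fC_{n,m}(\bbH)=\mathit{Conf}_{n,m}(\bbH)/\R .
$$
He deduced that a propagator which extends to the compactified two-point space gives an $L_\infty$-morphism of polyvector fields. If the propagator is standard on both boundary circles, this is an automorphism of the Schouten algebra, but a homotopy trivial one. Two problems were left open.

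The first \cite[\S 10.1.3]{Me} is the conjecture that the singular form
\begin{equation}\label{omM}
\om_M=\frac1{2\pi i}\,d\log\frac{z}{1+|z|},\qquad z=z_1-z_2,
\end{equation}
gives an \emph{exotic}, that is homotopy non-trivial, universal automorphism. The second \cite[\S\S 1.4, 10.2]{Me} is to present the action of the Grothendieck--Teichm\"uller group $GRT_1$ on deformation quantizations by open-closed morphisms built from singular propagators. We prove the conjecture. We show that logarithmic propagators solve the second problem for a two-parameter family of elements of $GRT_1$ and for no others. Finally we solve it for all elements, using regularized weights.

\medskip

{\bf 1.2. Feynman sums}. Write $z=e^{s+i\theta}$ and give $\C^*=\fC_2(\C)$ the metric $ds^2+d\theta^2$. A \emph{propagator} is a smooth closed complex 1-form $\om$ on $\C^*$ with period $1$. The basic examples are
$$
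\om^t=\frac{(1-t)\,d\log z-t\,d\log\bar z}{2\pi i}=\frac{d\theta+\la(t)\,ds}{2\pi},\qquad \la(t)=i(2t-1),\quad t\in\C .
$$
Replacing $t$ by a smooth function $\bt(s)$ we get the \emph{radial} propagator with \emph{profile} $\bt$. We call $\om$ \emph{logarithmic of type $(a,b)\in\C^2$} if, for some $\kappa>0$,
$$
\om-\om^a=O(|z|^{\kappa})\ \text{ as } z\to0,\qquad \om-\om^b=O(|z|^{-\kappa})\ \text{ as } z\to\infty .
$$
This covers every closed form on the compactified cylinder which has at most simple poles on the boundary circles and angular part $d\theta/2\pi$ there, since closedness forces the residues to be constant. The form $\om_M$ is radial, with profile $|z|/(2+2|z|)$, and has type $(0,\frac12)$.

Let $\Ga$ be a directed graph without loops, with ordered edges, drawn on a configuration. In the half plane the real points are in increasing order and no edge starts at them. To an edge $e$ from $z$ to $w$ we attach a function $z_e$ and a form $\om_e$ on a space $X$ of one of three kinds:
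$$
\begin{array}{llll}
\text{(C)}& X=\fC_n(\C), & z_e=z-w, & \om_e=\om(z_e);\\[1mm]
\text{(O)}& X=\fC_{n,m}(\bbH), & z_e=z-w, & \om_e=\om(z-w)-\om(\bar z-w);\\[1mm]
\text{(K)}& X=C_{n,m}(\bbH)=\fC_{n,m}(\bbH)/\R^+,\ & z_e=(z-w)/(\bar z-w),\ & \om_e=\om(z_e).
\end{array}
$$
Put $\om_\Ga=\bigwedge_e\om_e$. The sum $\sum_\Ga\big(\int_X\om_\Ga\big)\Ga$ over the graphs with $\dim X$ edges is denoted in the three cases by $F_\om$, $G_\om$ and $U_\om$.

Write $U^t=U_{\om^t}$. Then $U^{1/2}$ is Kontsevich's formality map \cite{Ko}. Rossi and Willwacher \cite{RW} showed that $U^t$ is a formality map corresponding to a Drinfeld associator $\Phi^t$, where $\Phi^0=\Phi_{KZ}$ is the Knizhnik--Zamolodchikov associator and $\Phi^{1/2}=\Phi_{AT}$ is the Alekseev--Torossian one. A universal automorphism $F$ of the Schouten algebra has a homotopy class $[F]\in GRT_1$, see \S\ref{s:known}.

\medskip

{\bf 1.3. Main results}.

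\begin{main}\label{A}
Let $\om$ be a logarithmic propagator of type $(a,b)$.
\begin{itemize}
\item[(i)] The weights of $F_\om$ converge absolutely, and $F_\om$ is an $L_\infty$-automorphism of the Schouten algebra.
\item[(ii)] If $\om$ is radial, the weights of $G_\om$ converge absolutely, and $(F_\om,G_\om)$ is a morphism of open-closed homotopy algebras from $U^a$ to $U^b$.
\end{itemize}
\end{main}

\begin{main}\label{B}
For every logarithmic propagator of type $(a,b)$, the class $[F_\om]$ is the element of $GRT_1$ which takes $\Phi^a$ to $\Phi^b$. It is trivial if $a=b$. If $a\neq b$, it is non-trivial even in the abelianization of $GRT_1$.
\end{main}

Thus $F_{\om_M}$ is exotic and takes $\Phi_{KZ}$ to $\Phi_{AT}$. On the other hand, no non-trivial element of the commutator subgroup of $GRT_1$ comes from a logarithmic propagator.

To reach the whole group we regularize analytically. Let $F_\om(\var)$, $G_\om(\var)$, $U_\om(\var)$ be the sums obtained by replacing each $\om_e$ with $\min(1,|z_e|)^{\var}\,\om_e$. If an unregularized weight converges absolutely, it is recovered in the limit $\var\to0$.

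\begin{main}\label{C}
For every $g\in GRT_1$ there is a radial propagator $\om$, whose profile equals $\frac12$ for $s\geq-1$ and is $O(\log|s|)$ as $s\to-\infty$, with the following properties. All regularized weights converge absolutely for $0<\var\le1$ and have limits as $\var\to0$. If $F,G,U$ denote the limits of the three sums, then
\begin{itemize}
\item[(i)] $F$ is an $L_\infty$-automorphism of the Schouten algebra, and $[F]=g$;
\item[(ii)] $U$ is a stable formality map, and it corresponds to the associator $g^{-1}\Phi_{AT}$;
\item[(iii)] $(F,G)$ is an open-closed morphism to $U^{1/2}$ from a stable formality map homotopic to $U$.
\end{itemize}
\end{main}

In particular every Drinfeld associator comes from Kontsevich's formula, with a propagator whose singularity at $r=|z|=0$ is at worst $\log\log(1/r)\,dr/r$. The regularization is part of the statement. We do not know whether non-logarithmic propagators can give all of $GRT_1$ with absolutely convergent weights.

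\medskip

{\bf 1.4. Earlier work}. Exotic automorphisms exist by Willwacher's theorem \cite{Wi}, and explicit ones are obtained by exponentiating the graph cocycles of \cite{RW}. Our subject is their realization by propagators. Merkulov proposed a half plane analogue of \eqref{omM} in \cite{Me0}, leaving its analytic justification open.

The closest results are those of Alekseev, Rossi, Torossian and Willwacher \cite{ARTW}, who justified Kontsevich's logarithmic formality map $U^0$ of \cite{Ko2}, and those of \cite{RW}; see also \cite{Lo,DPP}. The propagators of \cite{ARTW,RW} are dilation invariant, whereas ours change with the scale. We take from \cite{ARTW} the idea of controlling poles $dr/r$ by rotations of clusters, and from \cite{RW} the computation in Lemma~\ref{vanish}.

Theorem~\ref{C} uses the Deligne--Drinfeld conjecture, recently proved in \cite{OAI} (see \cite{Wi2}; one half is due to Brown \cite{Br}). Theorems~\ref{A} and~\ref{B} do not use it. The proof of Lemma~\ref{loops} follows a classical method of control theory, cf.\ \cite{HH}, and the element $\beta$ used there is an analogue of the beta function of \cite{CK}.

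\medskip

{\bf 1.5. Content of the paper}. Section~2 collects the algebraic facts which we need. In \S3 we prove a Stokes formula on the open configuration spaces, and in \S4 we deduce Theorems~\ref{A} and~\ref{B}. In \S5 we show that concatenation of profiles corresponds to composition of morphisms, up to a small error. Theorem~\ref{C} is proved in \S6.

\medskip

{\bf 1.6. Some notation}. The ground field is $\C$. Limits and estimates for sums of graphs are meant coefficient by coefficient. The letters $c,C$ denote positive constants which may change from line to line and may depend on the graph. In \S\S3--4 they may also depend on $\om$.

\section{\bf Feynman graphs, formality maps and $GRT_1$}

\subsection{The group of graphical morphisms}
Graphs act on polyvector fields and functions by polydifferential operators \cite[\S7]{Me}. All identities below hold at the level of graphs, hence in every dimension.

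Let $\bG$ be the set of pairs $(F,G)$ of formal sums of graphs of the kinds (C) and (O) with $\dim X$ edges, which are symmetric in the non-real vertices and in which the two graphs without edges have coefficient $1$. These are the data of an open-closed morphism \cite{KS}, with no equation imposed. They form a pro-unipotent group under composition,
\begin{equation}\label{comp}
(\bF\,\bF')_\Ga=\sum_\pi\pm\,\bF_{\Ga/\pi}\prod_{A\in\pi}\bF'_{\Ga_A}.
\end{equation}
Here $\pi$ runs over the decompositions of the vertex set into clusters $A$, and $\Ga_A$ and $\Ga/\pi$ are the induced subgraphs and the quotient graph. In case (O) a cluster is either \emph{interior}, and then has no real vertices, or \emph{boundary}. Boundary clusters are ordered compatibly with the real vertices and become the real vertices of $\Ga/\pi$. A term in which an edge leaves a boundary cluster is zero.

The sign in \eqref{comp} is that of reordering the edges, times the Koszul sign which treats real vertices as odd. The latter is the sign which compares the orientation of $X$ with that of the product of the spaces carrying $\Ga/\pi$ and the $\Ga_A$, since a real point, or the centre of a boundary cluster, has one real coordinate. The same formula describes the precomposition $U\circ F$ of a sum $U$ of kind (K).

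Let $\bG_0\subset\bG$ be the subgroup in which $F$ is an $L_\infty$-automorphism of the Schouten bracket. Both groups are graded by the number of edges, and we denote the grading derivation by $N$. We regard them as subsets of the completed enveloping algebra of $\mathrm{Lie}\,\bG$. Modulo degrees greater than a fixed $\nu$, this algebra is finite-dimensional and its augmentation ideal is nilpotent. In particular, a product of $K$ group elements with coefficients bounded by $M\geq2$ has coefficients bounded by $C(KM)^C$, and depends on the factors with a Lipschitz constant of the same form.

\subsection{Formality maps and associators}\label{s:known}
A \emph{stable formality map} \cite{Do} is a sum $U$ of graphs of kind (K) which, together with the Schouten bracket and the product of functions, forms an open-closed homotopy algebra, and whose linear part is the Hochschild--Kostant--Rosenberg map. Two of them are \emph{homotopic} if they are related by a morphism $(\mathrm{Id},G)\in\bG$.

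Given $U$ and $(F,G)\in\bG_0$, there is a unique $U'$ for which $(F,G)\colon U'\to U$ is a morphism. It is a stable formality map, because all the non-identity terms of $G$ have at least two non-real vertices. Since $(F,G)=(F,\mathrm{Id})(\mathrm{Id},G)$,
\begin{equation}\label{transport}
U'\ \text{ is homotopic to }\ U\circ F .
\end{equation}

We use the following results.
\begin{itemize}
\item[(R1)] \cite{Wi,Do} The degree zero cohomology of the full directed graph complex is $\grt$, with weight $k$ corresponding to $2k$ edges. Passing from the cocycle $\log F$ to its class gives a graded homomorphism of pro-unipotent groups $F\mapsto[F]\in GRT_1$. The rule $[F]\cdot U=U\circ F^{-1}$ makes the homotopy classes of stable formality maps into a $GRT_1$-torsor.
\end{itemize}
Identify this torsor with that of Drinfeld associators by sending $U^{1/2}$ to $\Phi_{AT}$.
\begin{itemize}
\item[(R2)] \cite{RW} For real $t$, $U^t$ is a stable formality map. Its associator $\Phi^t$ satisfies $\Phi^0=\Phi_{KZ}$, $\Phi^1(x,y)=\Phi_{KZ}(-x,-y)$ and $\p_t\Phi^t=\sum_{j\geq1}(t(1-t))^{2j}\tau_{2j+1}\cdot\Phi^t$, where $\tau_{2j+1}\in\grt$ has weight $2j+1$.
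\end{itemize}
The coefficients of $U^t$ and $\Phi^t$ are polynomials in $t$, so both families extend to $t\in\C$.

Let $c_j(\Phi)$ be the coefficient of $x^{2j}y$ in $\Phi$. The difference $c_j(g)=c_j(g\Phi)-c_j(\Phi)$ does not depend on $\Phi$ and is an additive character of $GRT_1$. One has $c_j(\Phi_{KZ})=\pm\zeta(2j+1)/(2\pi i)^{2j+1}$ \cite{Dr}. So (R2) gives
\begin{equation}\label{chars}
c_j(\Phi^b)-c_j(\Phi^a)=\pm\frac{2\,\zeta(2j+1)}{(2\pi i)^{2j+1}}\cdot
\frac{\int_a^b(t(1-t))^{2j}dt}{\int_0^1(t(1-t))^{2j}dt}\,.
\end{equation}
\begin{itemize}
\item[(R3)] \cite{OAI,Wi2} The Lie algebra $\grt$ is topologically generated by one element in each weight $2j+1\geq3$, and $c_j$ does not vanish on this element. Hence $(c_j)_{j\geq1}$ identifies the abelianization of $GRT_1$ with $\prod_{j\geq1}\C$.
\end{itemize}

\section{\bf Configuration spaces with a logarithmic metric}

In this section $X$ is of kind (C) or (O), and $\om$ is logarithmic of type $(a,b)$. In case (O) we assume that $\om$ is radial.

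\subsection{Scales, gaps and clusters}
Let $P$ be the set of points of a configuration, together with their mirror images in case (O). The numbers $\ell_{pq}=\log|p-q|$, for $p\neq q$ in $P$, are its \emph{scales}, and $h=\max|\ell_{pq}|$ is its \emph{height}. Give $X$ the metric $\sum_{\{p,q\}}|d\log(p-q)|^2$. The forms $\om_e$ are bounded in this metric. The sets $\{h\le T\}$ are compact, and
\begin{equation}\label{vol}
\mathrm{vol}\{h\le T\}\le C(1+T)^C .
\end{equation}
Indeed, fix the integer parts $k_{pq}$ of all scales. On the resulting subset the metric is comparable with the one induced by the injective linear map $\big(e^{-k_{pq}}(p-q)\big)_{p,q}$, and the image of the subset lies in a fixed ball. So its volume is at most $C$.

A \emph{gap} is an interval $(\sigma,\sigma+D)$ containing no scale. We may always assume that $D$ exceeds a suitable constant, as our estimates are trivial otherwise. Then $|p-q|\le e^\sigma$ is an equivalence relation on $P$. A pair of points is \emph{inner} if they are equivalent, and \emph{outer} otherwise. In case (C) all classes are called interior clusters. In case (O) the interior clusters are the classes contained in $\bbH$, and the boundary clusters are the classes invariant under conjugation. A cluster is \emph{non-trivial} if it contains at least two elements of $P$.

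Near the given configuration we have linear coordinates
\begin{equation}\label{split}
X\cong X'\times\prod\nolimits_AX_A,
\end{equation}
where $X'$ is the configuration space of the centres of mass $\zeta_A$ and $X_A$ is that of the cluster $A$. All factors are of kind (C) or (O). For an outer pair $p,q$, whose classes have centres $\zeta,\zeta'$,
\begin{equation}\label{outer}
\log(p-q)=\log(\zeta-\zeta')+O(e^{-D}),\qquad d\log(p-q)=d\log(\zeta-\zeta')+O(e^{-D}).
\end{equation}
This holds in the product metric, because $p-\zeta$ and its differential are $O(e^\sigma)$. It follows that the metric of $X$ is uniformly comparable with the product metric.

Let $E',E_A$ be the generators of dilations of the factors in \eqref{split}. For factors of kind (C), let $R',R_A$ be the generators of rotations.

\begin{lemma}\label{factor}
Replace every outer difference in $\om_\Ga$ by the difference of the centres. The result is zero if an edge leaves a boundary cluster. Otherwise it is $\pm\,\om_{\Ga/\pi}\wedge\bigwedge_A\om_{\Ga_A}$ plus a sum of forms, each of which is annihilated by $\iota_{R_A}$ for some non-trivial interior cluster $A$.
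\end{lemma}

\begin{proof}
Case (C) is clear, with no extra terms. In case (O), an edge leaving a cluster with real centre $\zeta$ gives $\om(\zeta-\zeta')-\om(\bar\zeta-\zeta')=0$. The only other edges which need attention lie inside an interior cluster $A$. They give $\om(z-w)+\alpha$, with the same form $\alpha=-\om(\bar\zeta_A-\zeta_A)$ on $X'$. As $\om$ is radial, $\iota_{R_A}\om(z-w)=1/2\pi$. The product over these edges is therefore $\om_{\Ga_A}+2\pi\,\alpha\wedge\iota_{R_A}\om_{\Ga_A}$. The second summand and all the remaining edge forms are annihilated by $\iota_{R_A}$.
\end{proof}

\subsection{Almost null vectors}
We use an elementary inequality. Suppose that $k$ covectors on a $d$-dimensional Euclidean space have norms at most $M$, and are at most $\delta$ on the unit sphere of a subspace of dimension $d-k+1$ of its complexification. Then their exterior product has norm at most $CM^{k-1}\delta$. To see this, evaluate it on an orthonormal basis adapted to the subspace.

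For a gap and a number $\la\in\C$ define complex tangent vectors
$$
V_A=\begin{cases}E_A-\la R_A,& A\text{ interior},\\ E_A,& A\text{ boundary},\end{cases}
\qquad
V'=\begin{cases}E'-\la R'&\text{in case (C)},\\ E'+\la\sum_{A\text{ interior}}R_A&\text{in case (O)}.\end{cases}
$$
By \eqref{outer}, up to $O(e^{-D})$ the number $d\ell_{pq}(V_A)$ is $1$ for pairs in $A$ or in its mirror image, and $0$ for other pairs. Similarly $d\ell_{pq}(V')$ is $1$ for outer pairs and $0$ for inner ones. We call the set of pairs with value $1$ the \emph{support} of the vector.

A \emph{principal gap} is an interval between consecutive elements of $\{0\}\cup\{\text{scales}\}$. It is either negative or positive.

\begin{lemma}\label{decay}
\begin{itemize}
\item[(i)] If $\Ga$ has $\dim X$ edges, then $|\om_\Ga|\le Ce^{-ch}$. In particular $\om_\Ga$ is absolutely integrable.
\item[(ii)] Let $\Ga$ have $\dim X-1$ edges. Then $|\om_\Ga|\le Ce^{-cD}$ at every configuration which has two principal gaps of length at least $D$, or a negative one of length at least $D$ with two non-trivial clusters.
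\end{itemize}
\end{lemma}

\begin{proof}
For a negative principal gap of length $D$ take $V=V_A$, with $A$ non-trivial and $\la=\la(a)$. For a positive one take $V=V'$, with $\la=\la(b)$. We claim that $\om_e(V)=O(e^{-cD})$ for all $e$.

In the negative case, outer differences contribute $O(e^{-D})$ by \eqref{outer}, and on inner ones $\om=\om^a+O(e^{-\kappa D})$. Now $\om^a$ vanishes on $E_A-\la(a)R_A$. Inside a boundary cluster, the two summands of $\om_e$ take opposite values on $E_A$.

In the positive case $\om=\om^b+O(e^{-\kappa D})$ on outer differences, which settles (C). In case (O), the two summands of $\om_e(V')$ are both zero for an edge inside a boundary cluster. For every other edge they are $\la/2\pi$ and $-\la/2\pi$, up to the stated error. For an edge inside an interior cluster the first comes from $R_A$ and the second from $E'$. This proves the claim.

There is always a principal gap of length at least $ch$, and the corresponding $V$ has norm bounded below. With \eqref{vol} this gives (i).

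For (ii) it suffices to find two such vectors with different non-empty supports, since they are then uniformly independent. This is clear for two clusters. For a principal gap, the support consists of pairs whose scales lie beyond the gap as seen from $0$. We can choose $V$ so that the support contains a pair whose scale is the far end of the gap. Different gaps then give different supports.
\end{proof}

\subsection{The Stokes formula}
The codimension one faces of Merkulov's compactification of $X$ are of two types \cite[\S\S5.1, 6.2]{Me}.
\begin{itemize}
\item A \emph{negative face} is a cluster decomposition with exactly one non-trivial cluster $A$, which collapses. We put $X^*=X_A$ and call the inner pairs \emph{far}.
\item A \emph{positive face} is a cluster decomposition with at least one outer pair, in which the centres move apart. We put $X^*=X'$ and call the outer pairs \emph{far}.
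\end{itemize}
Write the product \eqref{split} as $X^*\times Y$. Each far pair determines a scale of $X^*$. Let $\bar s$ be the mean of these scales over the far pairs, and put $\Sigma=\{\bar s=0\}\cong X^*/\R^+$. The face is $\Sigma\times Y$, with its boundary orientation. In the coordinates $(\bar s,y)\in\R\times(\Sigma\times Y)$ every $\om_\Ga$ has a pointwise limit, as $\bar s\to-\infty$ for a negative face and as $\bar s\to+\infty$ for a positive one.

\begin{proposition}\label{stokes}
Let $\psi=\sum f_\Ga\om_\Ga$ be a finite sum over graphs with $\dim X-1$ edges, where the $f_\Ga$ are bounded smooth functions with pointwise limits on all faces. If $d\psi$ is absolutely integrable, then
$$
\int_Xd\psi=\sum_{\rm faces}\ \int_{\Sigma\times Y}\lim\psi ,
$$
and the integrals on the right converge absolutely.
\end{proposition}

\begin{proof}
Choose a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. The function $\chi_T=\prod\chi(\ell_{pq}/T)$ has compact support, so $\int d\psi=-\lim_{T\to\infty}\int d\chi_T\wedge\psi$. On the support of $d\chi_T$ we have $T\le h\le2T$ and $|d\chi_T|\le C/T$.

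Divide this support into regions according to the sign and the cluster decomposition of the longest principal gap, taking the leftmost one in case of a tie. This gap has length at least $cT$. By Lemma~\ref{decay}(ii) and \eqref{vol}, the regions which do not correspond to faces contribute $O(T^Ce^{-cT})$.

Consider the region of a face. Let $h(y)$ be the largest height of a component of $y\in\Sigma\times Y$. Up to $O(1)$, the scales of the far pairs are $\bar s$ plus the scales of the point of $\Sigma$, and the remaining scales are those of the point of $Y$. The scales of a point of $\Sigma$ have weighted mean zero. So if $h(y)$ is large, there is a second principal gap, of length at least $c\,h(y)$. Lemma~\ref{decay}(ii) gives
$$
|d\chi_T\wedge\psi|\le CT^{-1}e^{-c\,h(y)} .
$$
Substitute $\bar s=T\rho$. The variable $\rho$ stays bounded, and dilations are isometries of $X^*$. By \eqref{vol} we have an integrable majorant which does not depend on $T$.

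Fix $y$, and fix $\rho\neq0$ of the sign of the face. For large $T$ the longest principal gap of the point $(T\rho,y)$ gives this face. If $k$ is the number of far pairs, $T\,d\chi_T$ tends at this point to $(\chi^k)'(\rho)\,d\bar s$. The integral of $-(\chi^k)'$ is $1$ over the positive half line and $-1$ over the negative one. These are the signs of the boundary orientation, and dominated convergence completes the proof.
\end{proof}

\section{\bf De Rham field theories with logarithmic propagators}

\subsection{Quantization}

\begin{lemma}\label{vanish}
Let $\Sigma\subset\fC_k(\C)$ be a rotation invariant section of the dilations, and let $\Ga$ have $2k-3$ edges. For every $t\in\C$, the integral $\int_\Sigma\om^t_\Ga$ is $1$ if $k=2$ and $0$ if $k\geq3$.
\end{lemma}

\begin{proof}
A top degree form on $\Sigma$ is determined by its contraction with the rotation field $R$. If $e_1$ is the first edge, then $2\pi\,\iota_R\om^t_\Ga=\bigwedge_{e\neq e_1}(\om^t_e-\om^t_{e_1})$. This is the pull-back of a top degree form on the complex manifold $\fC_k(\C)/\C^*$, so only its component of type $(k-2,k-2)$ survives. Hence $\om_\Ga^t=(4t(1-t))^{k-2}\,\om_\Ga^{1/2}$ on $\Sigma$. The case $t=\frac12$ is Kontsevich's vanishing lemma \cite[\S6.6]{Ko}.
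\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Convergence is Lemma~\ref{decay}(i). Apply Proposition~\ref{stokes} to the closed form $\om_\Ga$, where $\Ga$ has $\dim X-1$ edges. Its limit on a face is given by Lemma~\ref{factor}, with $\om$ replaced on the factor $X^*$ by $\om^a$ for a negative face and by $\om^b$ for a positive one. The extra terms in that lemma restrict to zero on the face, because the fields $R_A$ are tangent to it and vanish nowhere.

Each face integral is therefore a product of weights. The factors of $Y$ give weights of $F_\om$ and $G_\om$. If $X^*$ is of kind (C), then $\Sigma$ gives the weights of the Schouten bracket, by Lemma~\ref{vanish}. If $X^*$ is of kind (O), then $\Sigma$ gives the weights of $U^a$ or $U^b$, because the edge forms (O) and (K) of $\om^t$ coincide.

By \cite[Proposition 5.1.1 and Theorem 6.2]{Me}, the oriented sums of faces are the differentials of $\mathcal Mor(L_\infty)$ and $\mathcal Mor(\mathcal{OC}_\infty)$. So, as in \cite[\S8.3]{Me}, the vanishing of the sum of the face integrals is the coefficient of $\Ga$ in the equation for a morphism. The negative faces carry the source structure and the positive faces carry the target structure.
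\end{proof}

\subsection{Homotopy classes}

\begin{lemma}\label{type}
The class $[F_\om]$ depends only on the type of $\om$.
\end{lemma}

\begin{proof}
Two propagators of the same type differ by $df$, where $f$ is bounded and has limits at $0$ and $\infty$. For the family $\om+\tau\,df$ we have $\p_\tau\om_\Ga=d\psi_\Ga$, with $\psi_\Ga=\sum_e\pm f(z_e)\,\om_{\Ga\setminus e}$. Put $H_\tau=\sum_\Ga(\int\psi_\Ga)\Ga$, summing over graphs with $n$ vertices and $2n-1$ edges. These integrals converge by Lemma~\ref{decay}(i).

Apply Proposition~\ref{stokes} to $\psi_\Ga$ for $\Ga$ with $2n-2$ edges. On a face, $f(z_e)$ tends to the same constant for all edges $e$ of the graph $\Ga^*$ carried by $X^*$. The corresponding terms add up to a multiple of $\iota_R\om^t_{\Ga^*}$, with $t=a$ or $b$, and do not contribute. The other terms factor into Schouten weights, weights of $F_\tau$, and one weight of $H_\tau$. The resulting identities say that $F_\tau+d\tau\,H_\tau$ is an $L_\infty$-automorphism over $\C[\tau,d\tau]$. Thus $(\p_\tau F_\tau)F_\tau^{-1}$ is a coboundary in the graph complex, and $[F_\tau]$ is constant.
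\end{proof}

Fix a smooth $\vartheta\colon\R\to[0,1]$ equal to $1$ for $s\le-1$ and to $0$ for $s\geq0$.

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{type} we may take the radial propagator with profile $b+(a-b)\vartheta$. By Theorem~\ref{A}(ii) and \eqref{transport}, $U^a$ is homotopic to $U^b\circ F_\om$. Hence $[F_\om]\Phi^a=\Phi^b$ for real $a,b$. Both sides are polynomial in $a,b$, so the equality holds for complex $a,b$ as well.

Put $u=t(1-t)$ and $J_k=\int_a^bu^kdt$. By \eqref{chars}, it remains to show that $a=b$ if $J_{2j}=0$ for all $j\geq1$. Differentiating $(2t-1)u^k$ gives
$$
\big[(2t-1)u^k\big]_a^b=(4k+2)J_k-kJ_{k-1}.
$$
Take $k=2j+1$ and $k=2j+2$, and eliminate $J_{2j+1}$. With $p=(2t-1)u(4u+1)$ and $q=(2t-1)u(3u+1)$ we obtain
$$
\big(jp(a)+q(a)\big)\,u(a)^{2j}=\big(jp(b)+q(b)\big)\,u(b)^{2j}\qquad\text{for all }j\geq1 .
$$
Note that $p-q=(2t-1)u^2$. If both sequences vanish, then $a,b\in\{0,\frac12,1\}$, and $J_2=0$ forces $a=b$ by positivity. Otherwise $u(a)^2=u(b)^2\neq0$, $p(a)=p(b)$ and $q(a)=q(b)$. Subtracting the last two equalities gives $a=b$.
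\end{proof}

\begin{corollary}
For every $g\in GRT_1$ and every $\nu$, some finite composition of automorphisms $F_\om$ with logarithmic $\om$ has class $g$ modulo weights greater than $\nu$.
\end{corollary}

\begin{proof}
In the truncated group the classes $[F_\om]$ form an irreducible algebraic family which contains $1$ and is stable under inversion. Their finite products therefore form an algebraic subgroup. The polynomials \eqref{chars} have different degrees, so by (R3) this subgroup surjects onto the abelianization. A unipotent group has no proper subgroup with this property.
\end{proof}

\section{\bf Concatenation of propagators}

From now on all propagators are radial and are denoted by their profiles. We write $\bF_\bt(\var)=(F_\bt(\var),G_\bt(\var))\in\bG$. For $L\geq2$, a profile is \emph{$L$-tame} if it is constant on $(-\infty,-L]$ and on $[0,\infty)$, and $|\bt|,|\bt'|\le L$. In this section the constants do not depend on $\bt$, $L$, $D$ or $\var\in[0,1]$.

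\subsection{Kontsevich's spaces}\label{s:K}
Give $C_{n,m}(\bbH)$ the quotient metric, and let its height $h$ be the difference between the largest and the smallest scale. Then \eqref{vol} still holds. The function $|\xi(z,w)|$, where $\xi(z,w)=(z-w)/(\bar z-w)$, is a distance on $\bbH$. Its logarithms, for pairs of non-real points of a configuration, are the \emph{hyperbolic scales}.

A gap $(\sigma,\sigma+D)\subset(-\infty,0]$ in the hyperbolic scales divides the non-real points into clusters. Use on a cluster $A$ the coordinates $\hat z=(z-\zeta_A)/(2\,\mathrm{Im}\,\zeta_A)$. This gives a splitting \eqref{split} with $X'$ of kind (K) and all $X_A$ of kind (C). For $z\in A$, both $z-\zeta_A$ and its differential are $O(e^\sigma\,\mathrm{Im}\,z)$, while $|z-q|\geq e^{\sigma+D}\,\mathrm{Im}\,z$ for all $q\in P\setminus A$. So \eqref{outer} holds, and the metric is again comparable with the product metric. For an edge from $z$ to $w$ inside $A$ we have $z_e=(\hat z-\hat w)/(-i+\bar{\hat z}-\hat w)$. Consequently, up to errors which are $O(e^{-D})$ together with their differentials,
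\begin{equation}\label{hyp}
\log z_e=\log\big(i(\hat z-\hat w)\big)\ \text{ inside a cluster},\qquad
\log z_e=\log\xi(\zeta,\zeta')\ \text{ otherwise}.
\end{equation}

\subsection{Localization and gluing}

\begin{lemma}\label{local}
Let $\bt$ be $L$-tame and let $\Ga$ have $\dim X$ edges, with $X$ of any of the three kinds.
\begin{itemize}
\item[(i)] There is $C_0$ such that $|\om_\Ga|\le CL^Ce^{-ch}$ for $h\geq C_0L$. Hence $\int_X(1+h)|\om_\Ga|\le CL^C$.
\item[(ii)] Consider the configurations which have a scale $\ell$ such that $\bt$ is constant on $[\ell-D,\ell+D]$. In case (K), $\ell$ is to be a hyperbolic scale with $\ell+D\le0$. The integral of $|\om_\Ga|$ over this set is at most $CL^Ce^{-cD}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $|\om_\Ga|\le CL^Ce^{-cD}$ at each point of the set in (ii). Since $|\om_e|\le CL$, we may assume that $Le^{-cD}$ is small.

Consider cases (C) and (O). Choose gaps of length at least $cD$ in $[\ell-D,\ell]$ and in $[\ell,\ell+D]$. Let $V'_1,V'_2$ be their vectors $V'$ for $\la=\la(\bt(\ell))$, and put $\la_+(s)=\la(\bt(\max(s,\ell)))$. The computation in Lemma~\ref{decay} shows that, for $k=1,2$ and up to $O(L^2e^{-cD})$,
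$$
2\pi\,\om_e(V'_k)=\begin{cases}\la_+(\log|z-w|)-\la&\text{in case (C)},\\
\la_+(\log|z-w|)-\la_+(\log|\bar z-w|)&\text{in case (O)}.\end{cases}
$$
The right side does not depend on $k$, so $\om_e(V_1'-V_2')=O(L^2e^{-cD})$. The differential of the scale $\ell$ takes a value close to $1$ on $V'_1-V'_2$. This gives the pointwise bound.

In case (K), choose a gap of length at least $cD$ in the hyperbolic scales inside $[\ell+D/2,\ell+D]$. Let $A$ be the cluster containing the pair with scale $\ell$, and use the vector just constructed on $X_A$, with $D/2$ in place of $D$. By \eqref{hyp} the same bound follows.

Next we prove (i). In cases (C) and (O), if $h\geq2L$, the pointwise bound applies with $D=h/2$. In case (K) there is a gap of length at least $ch$ between two ordinary scales. Let $A$ be one of its non-trivial clusters. If $A$ is a boundary cluster, $E_A$ preserves $z_e$ for the edges inside $A$. If $A$ is interior, the hyperbolic scales inside $A$ are at most $-ch$, which is at most $-L$ when $h\geq C_0L$; we then take $\la=\la(\bt(-L))$. In both cases $\om_e(V_A)=O(L^2e^{-ch})$ for all $e$. The norm of $V_A$ modulo dilations is bounded below, since its support is a proper non-empty set of pairs. This proves (i).

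Statement (ii) follows from the two pointwise bounds and \eqref{vol}.
\end{proof}

\begin{proposition}\label{glue}
Let $\bt$ be $L$-tame and constant on $[\sigma-D,\sigma+D]\subset[-L,0]$. Put $\bt_+(s)=\bt(\max(s,\sigma))$ and $\bt_-(s)=\bt(\min(s,\sigma))$. Then
$$
\bF_\bt(\var)=\bF_{\bt_+}(\var)\,\bF_{\bt_-}(\var)+O(L^Ce^{-cD}),\qquad
U_\bt(\var)=U_{\bt_+}(\var)\circ F_{\bt_-}(\var)+O(L^Ce^{-cD}).
$$
\end{proposition}

\begin{proof}
Call a quantity negligible if it is $O(L^Ce^{-cD})$. We may assume that $D$ is large. For a cluster decomposition $\pi$, let $W_\pi\subset X'\times\prod X_A$ be the set where all factors have height at most $2C_0L$, the scales of $X'$ exceed $\sigma+D/2$, and the scales of the $X_A$ are less than $\sigma-D/2$. For $X'$ of kind (K) we mean its hyperbolic scales.

The sets $W_\pi$ embed disjointly in $X$. A point outside their union has height at least $C_0L$, or has a scale (hyperbolic in case (K)) within $3D/4$ of $\sigma$. The regularizing factors are at most $1$. So by Lemma~\ref{local} the integral over the complement of $\bigcup W_\pi$ is negligible.

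On $W_\pi$ we apply \eqref{outer} and Lemma~\ref{factor}, or \eqref{hyp}. The extra terms of Lemma~\ref{factor} vanish in top degree. The profile and the regularizing factors are Lipschitz functions of the scales, with constants at most $L$. Hence the integrand differs by a pointwise negligible form from the product of the regularized integrands of $\Ga/\pi$ for $\bt_+$ and of the $\Ga_A$ for $\bt_-$. The volume of $W_\pi$ is at most $CL^C$.

Finally, $\bt_+$ is constant below $\sigma+D$ and $\bt_-$ is constant above $\sigma-D$. By Lemma~\ref{local}, replacing $W_\pi$ with the whole product changes the integral negligibly. Summing over $\pi$ gives \eqref{comp}.
\end{proof}

\section{\bf A propagator for every element of $GRT_1$}

We build the profile from infinitely many widely separated steps, whose values run around loops in $\C$. Without regularization a loop contributes the trivial class, by Theorem~\ref{B}. The regularization weights the successive steps of a loop differently, and this produces the required element.

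\subsection{Steps and their holonomy}
Let $S(a,b)\in\bG_0$ be the unregularized pair of sums for the profile $a+(b-a)\vartheta(s)$, which has type $(b,a)$. It is polynomial in $a,b$, and $S(a,a)=1$ by Lemma~\ref{local}(ii). The \emph{step at depth $\tau\geq0$} is the profile $a+(b-a)\vartheta(s+\tau)$. If $|a|,|b|\le M$ and $M\geq2$, its regularized pair of sums is
\begin{equation}\label{step}
e^{-\var\tau N}S(a,b)+O(\var M^C).
\end{equation}
Indeed, after dilation by $e^\tau$ the regularizing factor of each edge is $e^{-\var\tau}+O(\var h)$, and Lemma~\ref{local}(i) applies.

Define $x(t),\beta(t)\in\mathrm{Lie}\,\bG_0$ and $Y(t)\in\bG_0$ by
$$
x(t)=\p_bS(t,b)|_{b=t},\qquad Y'=Yx,\quad Y(\tfrac12)=1,\qquad \beta=(NY)Y^{-1}.
$$
Their coefficients are polynomials in $t$. Let $\cB=\cB_1$ be the closed linear span of all $\beta(t)$, $t\in\C$, and let $\cB_k$ be the closed span of the $k$-fold brackets of elements of $\cB$. Closures refer to the filtration by degree.

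Given elements $\beta_k\in\cB_k$, $k\geq1$, define $\Pi(r_0,r)\in\bG_0$ for $0\le r_0\le r\le\infty$ by
\begin{equation}\label{Pi}
\p_r\Pi(r_0,r)=\Pi(r_0,r)\sum_{k\geq1}r^{k-1}e^{-rN}\beta_k,\qquad \Pi(r_0,r_0)=1 .
\end{equation}
In each degree the sum is finite and decays exponentially. So $\Pi$ is bounded and continuous, up to and including $r=\infty$.

\begin{lemma}\label{target}
For every $g\in GRT_1$ one can choose the $\beta_k$ so that $\Pi(0,\infty)$ has class $g$.
\end{lemma}

\begin{proof}
By Theorem~\ref{B} and \eqref{chars}, $c_j(\beta(t))=(4j+2)\,c_j(Y(t))$ is a non-zero multiple of $\int_{1/2}^t(v(1-v))^{2j}dv$. These polynomials are linearly independent. Let $\grt^{(k)}$ be the closed lower central series. By (R3), $\cB$ surjects onto $\grt/\grt^{(2)}$, and hence $\cB_k$ surjects onto $\grt^{(k)}/\grt^{(k+1)}$. (This is clear in each truncation, and inverse limits of finite-dimensional spaces preserve surjections.)

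Suppose that $\beta_1,\dots,\beta_{k-1}$ give the class $g$ modulo $\grt^{(k)}$. Modulo $\grt^{(k+1)}$ the class of $\beta_k$ is central, so including it multiplies the class of $\Pi(0,\infty)$ by
$$
\exp\int_0^\infty r^{k-1}e^{-rN}[\beta_k]\,dr=\exp\big((k-1)!\,N^{-k}[\beta_k]\big).
$$
Since $N$ is invertible, some $\beta_k$ removes the error modulo $\grt^{(k+1)}$. The lemma follows by induction.
\end{proof}

Fix such $\beta_k$. A \emph{loop} is a smooth map $\ga\colon[1,2]\to\C$ with $\ga(1)=\ga(2)=\frac12$. For $\eta\geq0$ let $Z_\ga(\eta)$ be the value at $v=2$ of the solution of
\begin{equation}\label{Z}
\p_vZ=Z\cdot\ga'(v)\,e^{-\eta vN}x(\ga(v)),\qquad Z|_{v=1}=1 .
\end{equation}
Note that $Z_\ga(0)=Y(\frac12)=1$.

\begin{lemma}\label{loops}
Work modulo degrees greater than a fixed $\nu$. For every $\delta>0$ there is a loop $\ga$ such that
$$
\|Z_\ga(\eta)-\Pi(\eta,2\eta)\|\le\delta\,\eta e^{-\eta/2}\qquad\text{for all }\eta>0 .
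$$
\end{lemma}

\begin{proof}
Consider the Banach algebra of continuous functions of $\eta>0$ with values in the truncated augmentation ideal and with finite norm $\sup\|f(\eta)\|/(\eta e^{-\eta/2})$. Adjoin a unit to it. For $b\in\cB$, the formula $X_b(v)=\eta e^{-\eta vN}b$ defines a Lipschitz path in this algebra, for $v\in[1,2]$. For a bounded measurable \emph{control} $b\colon[1,2]\to\cB$, let $W_b$ be the holonomy over $[1,2]$ of the equation $\p_vW=WX_{b(v)}(v)$. Substituting $Z=W\cdot e^{-\eta vN}Y(\ga(v))$ in \eqref{Z} gives
$$
Z_\ga=W_{\beta\circ\ga}.
$$

First we approximate $\Pi(\eta,2\eta)$ by holonomies $W_b$ with piecewise constant $b$. By \eqref{Pi}, it is the holonomy over $[1,2]$ of $\sum_{k\le\nu}v^{k-1}\eta^ke^{-\eta vN}\beta_k$. As $e^{-\eta vN}$ is an automorphism, this is a finite sum of commutators $[X_{b_1}(v),[\dots,X_{b_k}(v)]]$ with bounded $b_i\in\cB$.

Divide $[1,2]$ into intervals of length $\Delta$ and freeze $v$ on each. Up to $O(\Delta^2)$, the holonomy over one interval is a product of a bounded number of elements $\exp(\Delta[X_{b_1},[\dots,X_{b_k}]])$. Up to $O(\Delta^{1+1/k})$, such an element is the iterated group commutator of the $\exp(\Delta^{1/k}X_{b_i})$. With the same error, each $\exp(\pm\Delta^{1/k}X_{b_i})$ is the holonomy, over a subinterval, of a constant control proportional to $b_i$. The total error over all intervals is $O(\Delta^{1/\nu})$.

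Next, the convex hull of the points $\beta(t)$ is the whole truncated space $\cB$. Otherwise it would lie in a real half space. But a polynomial on $\C$ whose real part is bounded above is constant, while $\beta(\frac12)=0$ and the $\beta(t)$ span $\cB$. So each value of our control is a convex combination $\sum p_i\beta(t_i)$. Alternate rapidly between the $t_i$, spending the fraction $p_i$ of the time at $t_i$, and smooth the result on a set of small measure, with value $\frac12$ at the end points. This gives loops $\ga$ for which $\beta\circ\ga$ is uniformly bounded and tends weakly to the control. The holonomy is a finite sum of iterated integrals with continuous kernels, so it converges in norm.
\end{proof}

\subsection{The propagator}
Choose loops $\ga_j$, $j\geq4$, such that $\|\ga_j\|_{C^2}\le j$ and, in each fixed truncation,
\begin{equation}\label{delta}
\|Z_{\ga_j}(\eta)-\Pi(\eta,2\eta)\|\le\delta_j\,\eta e^{-\eta/2},\qquad \delta_j\to0 .
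\end{equation}
To do so, take a sequence of loops from Lemma~\ref{loops} with $\nu\to\infty$ and $\delta\to0$, precede it by the constant loop, and repeat each term long enough.

Put $K_j=2^{\lfloor\sqrt j\rfloor}$, $v_{j,k}=1+k/K_j$ and $a_{j,k}=\ga_j(v_{j,k})$. Our profile is
$$
\bt(s)=\frac12+\sum_{j\geq4}\ \sum_{k=0}^{K_j-1}(a_{j,k+1}-a_{j,k})\,\vartheta(s+2^jv_{j,k}).
$$
The terms with a given $j$ form the $j$-th \emph{block}. Each of its steps is followed by an interval of length at least $2^{j/2}-1$ on which $\bt$ is constant. We have $|\bt(s)|+|\bt'(s)|\le C\log(2+|s|)$. Let $\bt_J$ be the profile made of the blocks $j<J$. It is $C2^J$-tame and has type $(\frac12,\frac12)$.

Products below are ordered from left to right. Put $P_j(\eta)=\prod_k e^{-\eta v_{j,k}N}S(a_{j,k},a_{j,k+1})$. This is an Euler scheme for \eqref{Z} with mesh $1/K_j$. The coefficient of \eqref{Z} and its $v$-derivative are $O(j^C)$ uniformly in $\eta$, so the error in each factor is $O(j^C/K_j^2)$. By nilpotency,
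\begin{equation}\label{euler}
P_j(\eta)=Z_{\ga_j}(\eta)+O(j^C/K_j)\qquad\text{uniformly in }\eta\geq0 .
\end{equation}
These errors are summable in $j$.

\begin{lemma}\label{tail}
For $0<\var\le1$, the regularized top degree integrands of $\bt$ and of all $\bt_J$ are bounded by $C(1+h)^Ce^{-c\var h}$.
\end{lemma}

\begin{proof}
We have $|\om_e|\le C(1+h)$. Take a principal gap, or in case (K) a gap between two scales, of length $D\geq ch$. If some edge has $|z_e|\le e^{-D}$, its regularizing factor gives the bound. Otherwise it suffices to find a vector of norm at least $c$ on which all $\om_e$ are $O((1+h)e^{-D})$.

For a positive principal gap take $E'$, since $\bt=\frac12$ on $[0,\infty)$. In the other cases take $E_A$ for a non-trivial cluster $A$. Either $A$ contains no edge, or we are in case (K) and $A$ is a boundary cluster. In the latter case $E_A$ preserves $z_e$ for the edges inside $A$.
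\end{proof}

\begin{lemma}\label{initial}
As $I\to\infty$, $\bF_{\bt_I}(0)$ converges to an element $\bF_\infty\in\bG_0$ with trivial class, and $U_{\bt_I}(0)$ converges to a stable formality map $U_\infty$ homotopic to $U^{1/2}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{glue} before each step of the $I$-th block. This gives
$$
\bF_{\bt_{I+1}}(0)=\bF_{\bt_I}(0)\,P_I(0)+O\big(2^{CI}e^{-c2^{I/2}}\big),
$$
and the analogous formula for $U$. By \eqref{euler}, $P_I(0)-1$ is summable, so both sequences converge. By Theorems~\ref{A} and~\ref{B}, each $\bF_{\bt_I}(0)$ lies in $\bG_0$ and has trivial class. These are polynomial conditions, so they hold for $\bF_\infty$.

The propagator of $\bt_I$ is $\om^{1/2}+df$, where $f$ is radial, zero near $|z|=1$ and constant near $0$. The edge forms of $\om^{1/2}+d(\tau f)$ extend smoothly to the product of $[0,1]\ni\tau$ with Kontsevich's compactification, and his Stokes argument \cite[\S6.4]{Ko} applies to them. On a collapsing interior cluster they equal $d\theta/2\pi+f(0)\,d\tau$, and the $d\tau$-terms drop out as in Lemma~\ref{type}. We get a formality map over $\C[\tau,d\tau]$ for the fixed Schouten bracket. Integrating its $d\tau$-component gives a homotopy between $U^{1/2}$ and $U_{\bt_I}(0)$.

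It remains to see that a homotopy class is closed. Modulo graphs with more than $\nu$ edges, it is an orbit of a unipotent group on an affine space, and such orbits are closed \cite{Ro}. So for each $\nu$ the elements $(\mathrm{Id},G)$ which relate $U_\infty$ to $U^{1/2}$ in this truncation form a non-empty coset of an algebraic subgroup. The images of these cosets in a fixed truncation form a decreasing chain of non-empty closed subvarieties, which stabilizes. Hence their inverse limit is non-empty.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Absolute convergence for $\var>0$ follows from Lemma~\ref{tail} and \eqref{vol}. To find the limits, put
$$
J=\lceil2\log_2(1/\var)\rceil,\qquad I=\lfloor\sqrt J\rfloor .
$$
As $\var\to0$ we have $I\to\infty$, $2^I\var\to0$ and $2^J\var\geq1/\var$. The integrands of $\bt$ and $\bt_J$ agree where $h<2^J$. So by Lemma~\ref{tail}, replacing $\bt$ with $\bt_J$ changes the regularized weights by $o(1)$.

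Apply Proposition~\ref{glue} to $\bt_J$ before each step of the blocks $I\le j<J$. Here $L\le C\var^{-2}$ and $D\geq c2^{I/2}$, so the total error is $O(\var^{-C}e^{-c2^{I/2}})=o(1)$. We obtain the product of $\bF_{\bt_I}(\var)$ and of the regularized sums of the single steps.

By Lemma~\ref{local}(i), $\bF_{\bt_I}(\var)=\bF_{\bt_I}(0)+O(\var2^{CI})$. The steps are given by \eqref{step} with $M=J$. The number of factors and all their coefficients are $O(2^{C\sqrt J})$, so these substitutions cost $O(\var2^{C\sqrt J})=o(1)$ in total. The same argument applies to $U$. Thus
$$
\bF_\bt(\var)=\bF_{\bt_I}(0)\,Q(\var)+o(1),\qquad U_\bt(\var)=U_{\bt_I}(0)\circ Q(\var)^{\rm cl}+o(1),\qquad Q(\var)=\prod_{j=I}^{J-1}P_j(2^j\var),
$$
where the superscript denotes the first component of a pair.

Compare $Q(\var)$ with $\prod_{j=I}^{J-1}\Pi(2^j\var,2^{j+1}\var)=\Pi(2^I\var,2^J\var)$. All products of consecutive factors of the latter are uniformly bounded. By \eqref{delta} and \eqref{euler}, the norms of the differences of corresponding factors add up to at most
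$$
C\sum_{j\geq I}\frac{j^C}{K_j}+\Big(\sup_{j\geq I}\delta_j\Big)\sum_{j\in\mathbb Z}2^j\var\,e^{-2^{j-1}\var}.
$$
The last sum is bounded independently of $\var$, so this expression tends to $0$. Hence $Q(\var)\to\Pi(0,\infty)$. With Lemma~\ref{initial}, the limits exist and are
$$
(F,G)=\bF_\infty\,\Pi(0,\infty),\qquad U=U_\infty\circ\Pi(0,\infty)^{\rm cl}.
$$

By Lemmas~\ref{target} and~\ref{initial}, $(F,G)$ lies in $\bG_0$ and $[F]=g$. This is (i). The sum $U$ is a stable formality map homotopic to $U^{1/2}\circ\Pi(0,\infty)^{\rm cl}$. By (R1) it corresponds to $g^{-1}\Phi_{AT}$, which is (ii). By (R1) again, $U$ is homotopic to $U^{1/2}\circ F$, and so (iii) follows from \eqref{transport}. \qed

\begin{thebibliography}{ARTW}

\bibitem[ARTW]{ARTW} A.~Alekseev, C.~A.~Rossi, C.~Torossian and T.~Willwacher, \emph{Logarithms and deformation quantization}, Invent. Math. {\bf 206} (2016); arXiv:1401.3200.

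\bibitem[Br]{Br} F.~Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. {\bf 175} (2012), 949--976.

\bibitem[CK]{CK} A.~Connes and D.~Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem II}, Comm. Math. Phys. {\bf 216} (2001), 215--241.

\bibitem[Do]{Do} V.~A.~Dolgushev, \emph{Stable formality quasi-isomorphisms for Hochschild cochains}, arXiv:1109.6031.

\bibitem[Dr]{Dr} V.~G.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. {\bf 2} (1991), 829--860.

\bibitem[DPP]{DPP} C.~Dupont, E.~Panzer and B.~Pym, \emph{Regularized integrals and manifolds with log corners}, arXiv:2312.17720.

\bibitem[HH]{HH} G.~W.~Haynes and H.~Hermes, \emph{Nonlinear controllability via Lie theory}, SIAM J. Control {\bf 8} (1970), 450--460.

\bibitem[KS]{KS} H.~Kajiura and J.~Stasheff, \emph{Homotopy algebras inspired by classical open-closed string field theory}, Comm. Math. Phys. {\bf 263} (2006), 553--581.

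\bibitem[Ko1]{Ko} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. {\bf 66} (2003), 157--216.

\bibitem[Ko2]{Ko2} M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. {\bf 48} (1999), 35--72.

\bibitem[L\"o]{Lo} J.~L\"offler, \emph{Singular propagators in deformation quantization and Shoikhet--Tsygan formality}, arXiv:1501.01156.

\bibitem[Me1]{Me0} S.~A.~Merkulov, \emph{Exotic automorphisms of the Schouten algebra of polyvector fields}, arXiv:0809.2385.

\bibitem[Me2]{Me} S.~A.~Merkulov, \emph{Operads, configuration spaces and quantization}, arXiv:1005.3381.

\bibitem[OAI]{OAI} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint (2026), github.com/openai/math.

\bibitem[Ro]{Ro} M.~Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. {\bf 101} (1961), 211--223.

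\bibitem[RW]{RW} C.~A.~Rossi and T.~Willwacher, \emph{P.~Etingof's conjecture about Drinfeld associators}, arXiv:1404.2047.

\bibitem[Wi1]{Wi} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. {\bf 200} (2015), 671--760.

\bibitem[Wi2]{Wi2} T.~Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
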